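# Racah Polynomials and Melonic Dominance in the Amit–Roginsky Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the 1979 conjecture of Amit and Roginsky that the cubic theory whose coupling tensor is the Wigner $3j$ symbol of three equal spins $j$ is dominated by melonic diagrams as $N=2j+1\to\infty$. Every other diagram is suppressed by a factor $cN^{-1/2}$, with $c$ independent of the diagram. Outside two explicit families the factor is $cN^{-1}\log N$, and both rates are attained. Further, for an irreducible diagram the exponent grows linearly with the number of vertices lying outside ladders, so only finitely many ladder patterns contribute at any order. The estimates come from a model of the recoupling algebra by difference operators, in which the spectrum of a ladder rung is a Racah polynomial. As an application, the infinite temperature two-point function of the associated fermionic model converges to its melonic value at all real times.

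*Key words:* Racah polynomials; quadratic algebras; $3nj$ symbols; melonic diagrams

*Mathematics Subject Classification:* 33C45; 81T18; 81R05

## 1 Introduction

Let $j\ge1$ be an integer, put $N=2j+1$, and let $V=\mathbb R^N$ carry the irreducible orthogonal representation of $SO(3)$ of spin $j$. Up to sign there is one invariant tensor $C\in V^{\otimes3}$ with
$$\sum_{\mu,\nu}C_{\lambda\mu\nu}C_{\lambda'\mu\nu}=\delta_{\lambda\lambda'}.\tag{1.1}$$
It is $\sqrt N$ times the Wigner $3j$ symbol in a real basis, and a transposition of indices multiplies it by $(-1)^j$. For a finite connected cubic graph $G$, with loops and multiple edges allowed, we place $C$ at each vertex, sum over one index for each edge, and define the *amplitude*
$$A(G)=\frac1N\Big|\sum_{\text{edge indices}}\ \prod_{\text{vertices}}C_{\lambda\mu\nu}\Big|.\tag{1.2}$$
The *theta graph* consists of two vertices joined by three edges. To *insert* one graph into another is to cut an edge in each and join the loose ends of the first to those of the second. The graphs built from theta graphs by insertions are called *melonic*. They have amplitude 1.

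The Amit–Roginsky model [2] is the $V$-valued scalar field theory with interaction $\sum C_{\lambda\mu\nu}\phi_\lambda\phi_\mu\phi_\nu$. Each connected vacuum diagram is an $N$-independent integral multiplied by $\pm NA(G)$. Amit and Roginsky solved the model at large $N$ on the basis of the conjecture that, for every non-melonic $G$, the amplitude decays as a power of $N$. The same coupling was later used in models of turbulence and of glasses [19, 8], and the same diagrams govern tensor models and Sachdev–Ye–Kitaev (SYK) models [6, 9].

The evidence for the conjecture has consisted of particular graphs and numerical computation; see the account of Benedetti and Delporte [3]. Recently Biggs, Lin and Maldacena [4] used $C$ to build a supersymmetric SYK model without disorder. They gave a semiclassical explanation of melonic dominance and found a correction of size $N^{-1}\log N$. To our knowledge no proof covering all graphs has appeared.

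The simplest case is the tetrahedron $K_4$, whose amplitude is $N$ times the modulus of a $6j$ symbol. The Ponzano–Regge formula, proved by Roberts [20], gives
$$A(K_4)=c_0N^{-1/2}\big(|\cos(3N\vartheta+\pi/4)|+o(1)\big),\qquad \cos\vartheta=-\tfrac13,\quad c_0>0.\tag{1.3}$$
For a general graph an asymptotic expansion is known to exist [10], but its exponents are not known. The leading term has been computed under nondegeneracy hypotheses [7]. The general upper bounds of [1, 17] were designed for other purposes and do not give decay of (1.2) for large graphs.

Our starting point is the method of Kalnins, Miller and Post [14, 15] for the quadratic symmetry algebras of generic superintegrable systems. They realize one generator as multiplication by $t^2$ and another as the Wilson difference operator, and they assemble a larger algebra from such one-variable pieces. These generators are intermediate Casimir operators [11], so the method applies to the recoupling of spins. We use it to estimate the norms of two kinds of subgraphs, cycles and three-vertex paths, and then reduce an arbitrary graph to these pieces.

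Call a cubic graph *prime* if it is simple, every edge cut has at least three edges, and every three-edge cut isolates a single vertex. A nonzero amplitude is a product of amplitudes of prime graphs (Section 2). We prove the following statements, in which $c$ denotes an absolute constant.

**(I)** *Every non-melonic graph satisfies $A(G)\le cN^{-1/2}$.*

**(II)** *We have $A(K_{3,3})\le cN^{-2/3}$. Every prime graph other than $K_4$ and $K_{3,3}$ satisfies*
$$A(G)\le A(\mathrm{cube}),\qquad\text{and}\qquad c^{-1}\frac{\log N}{N}\le A(\mathrm{cube})\le c\,\frac{\log N}{N}.$$
*Hence $A(G)\le cN^{-1}\log N$ for every non-melonic graph, unless it has just one prime factor and this is $K_4$ or $K_{3,3}$.*

**(III)** *For $N\ge c$, a prime graph with $v$ vertices and $q$ quadrilaterals (cycles of length four) satisfies*
$$A(G)\le (c/N)^{(v/2+1-q)/32}.$$

Statement (I) is the Amit–Roginsky conjecture, and by (1.3) its exponent is best possible. Statement (III) shows that only finitely many ladder patterns occur at each order, as Gurau and Schaeffer [13] found for colored tensor models.

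Three further ideas are borrowed. Bounding a graph sum by writing it as a product of operators is the approach of Mingo and Speicher [18]. The extremal choice of cycles in Section 5.2 is of the kind used by Thomassen and Toft [22]. The WKB treatment of the $6j$ recurrence goes back to Schulten and Gordon [21]; the appendices prove the error bounds that we need.

## 2 Factorization of the amplitudes

For a set $X$ of vertices, let $\xi_X$ be the tensor obtained by contracting the copies of $C$ in $X$ along the edges inside $X$. It is invariant and has one index for each edge leaving $X$. Moreover $NA(G)=|\langle\xi_X,\xi_{X^c}\rangle|$.

The space $V$ has no invariant vector, so $A(G)=0$ if $G$ has a bridge. This covers graphs with loops, and from now on we assume that there is no bridge.

The invariants of $V^{\otimes2}$ and $V^{\otimes3}$ are the multiples of $\delta$ and of $C$, and both of these tensors have squared norm $N$. Given a two-edge cut, close each side by joining its two loose ends. Given a three-edge cut, close each side with a new vertex. In both cases the resulting graphs $G_1$, $G_2$ obey the classical rule [24]
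$$A(G)=A(G_1)A(G_2).\tag{2.1}$$

First split along two-edge cuts for as long as possible. Each piece is then a theta graph or a simple 3-edge-connected graph. Next split the latter along three-edge cuts with more than one vertex on each side. This preserves simplicity and 3-edge-connectivity, and it ends with prime graphs.

We fix one such decomposition and call these graphs the *prime factors* of $G$. The theta graph has amplitude 1, so $A(G)$ is the product of the amplitudes of the prime factors. A non-melonic graph has at least one prime factor.

A prime graph other than $K_4$ contains no triangle. The only prime graphs with fewer than eight vertices are $K_4$ and $K_{3,3}$.

## 3 Review of Racah polynomials

The Wilson polynomials [23]
$$\Phi_n(t^2)={}_4F_3\left(\begin{matrix}-n,\ n+\alpha+\beta+\gamma+\delta-1,\ \alpha-t,\ \alpha+t\\ \alpha+\beta,\ \alpha+\gamma,\ \alpha+\delta\end{matrix};1\right)$$
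satisfy $\mathcal D\Phi_n=n(n+\alpha+\beta+\gamma+\delta-1)\Phi_n$, where
$$\mathcal Df(t)=\sum_\pm h(\pm t)\big(f(t\pm1)-f(t)\big),\qquad h(t)=\frac{(\alpha+t)(\beta+t)(\gamma+t)(\delta+t)}{2t(2t+1)}.$$
This is the operator $\tau^*\tau$ of [15]. We need the finite, or Racah, case
$$\alpha=\beta=\tfrac12,\qquad\gamma=\tfrac12+N,\qquad\delta=\tfrac12-N,\qquad t=y+\tfrac12,\quad y=0,\dots,N-1.$$
With $p(y)=y(N^2-y^2)$ the operator becomes
$$(\mathcal Df)_y=\frac{p(y+1)(f_y-f_{y+1})+p(y)(f_y-f_{y-1})}{2(2y+1)}.\tag{3.1}$$
Since $p(0)=p(N)=0$, no boundary conditions are required.

## 4 Construction of the model for ladders

### 4.1 A basis for $L_{12}$

Let $P_y$, $0\le y\le N-1$, be the projection of $V\otimes V$ onto spin $y$. After complexification, the invariants of $V^{\otimes4}$ are identified with the operators $f=\sum_yf_yP_y$. Let $J_1^i$ and $J_2^i$, $i=1,2,3$, be the Hermitian spin matrices of the two factors. Two intermediate Casimir operators act on the invariants:
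$$L_{12}f=\sum_i(J_1^i+J_2^i)^2f,\qquad L_{13}f=\sum_i\big[J_1^i,[J_1^i,f]\big].$$
The first is multiplication by $y(y+1)=t^2-\frac14$.

To compute the second, put $W_{yy'}=\sum_i\operatorname{tr}(P_yJ_1^iP_{y'}J_1^i)$. This matrix is symmetric, vanishes for $|y-y'|>1$, and has row sums $(2y+1)j(j+1)$. Therefore
$$(2y+1)(L_{13}f)_y=2\sum_{y'}W_{yy'}(f_y-f_{y'}).$$
The exchange of the two factors acts as $(-1)^y$ on the range of $P_y$. Hence $P_yJ_1^iP_y=\frac12(J_1^i+J_2^i)P_y$, and $W_{yy}=\frac14(2y+1)y(y+1)$. It follows that
$$W_{y,y-1}+W_{y,y+1}=\tfrac14(2y+1)\big(N^2-1-y(y+1)\big)=\tfrac14\big(p(y)+p(y+1)\big).$$
By induction $W_{y,y-1}=p(y)/4$. Thus $L_{13}$ is exactly the difference operator (3.1).

### 4.2 The rung as an eigenvector of $L_{13}$

Define real matrices by $(C_\nu)_{\lambda\mu}=C_{\lambda\mu\nu}$. Adding one rung to a ladder applies the symmetric invariant operator
$$T=\sum_\nu C_\nu\otimes C_\nu=\sum_ya_yP_y.$$
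If $V\otimes V$ is regarded as a space of matrices, then $T(X)=\sum_\nu C_\nu XC_\nu^*$, so (1.1) gives $a_0=1$. For any matrices $E_m$, the Cauchy–Schwarz inequality applied to $\sum(E_m\otimes1)(1\otimes E_m)$ gives
$$\Big\|\sum E_m\otimes E_m\Big\|\le\Big\|\sum E_mE_m^*\Big\|^{1/2}\Big\|\sum E_m^*E_m\Big\|^{1/2}.\tag{4.1}$$
In particular $|a_y|\le1$.

The matrices $C_\nu$ span a representation of spin $j$ under conjugation, so $L_{13}T=j(j+1)T$. In the model this reads
$$p(y+1)a_{y+1}+p(y)a_{y-1}=(2y+1)\Big(\frac{N^2-1}2-y(y+1)\Big)a_y.\tag{4.2}$$
Hence $a_y$ is the Racah polynomial $\Phi_j\big((y+\frac12)^2\big)$.

Put $S_k=\sum_y(2y+1)|a_y|^k$. In Appendices A and B we deduce from (4.2) that
$$|a_j|\le cN^{-1/2},\qquad S_3\le cN^{1/2},\qquad c^{-1}\log N\le S_4\le c\log N,\tag{4.3}$$
$$\Big|\sum_y(-1)^y(2y+1)a_y^3\Big|\le cN^{1/3}.\tag{4.4}$$

### 4.3 Norms of cycles and paths

If $Z$ is an induced cycle of length $k$, the components of $\xi_Z$ are $\pm\operatorname{tr}(C_{\nu_1}\cdots C_{\nu_k})$. Therefore
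$$\|\xi_Z\|^2=\operatorname{tr}T^k\le S_4\qquad(k\ge4).\tag{4.5}$$

Next consider a path of three vertices. At each end vertex take one of the two free edges as an input and the other as an output. The resulting operator is $\pm M$ or $\pm M^*$, according as the free edge of the middle vertex is an output or an input. Here $M:V^{\otimes2}\to V^{\otimes3}$ is given by
$$M_{\nu_1\nu_2\nu_3,\,\lambda\mu}=(C_{\nu_1}C_{\nu_2}C_{\nu_3})_{\lambda\mu}.$$
Then $(M^*M)_{\lambda\mu,\lambda'\mu'}=(T^3)_{\lambda\lambda',\mu\mu'}$. If $\{E_{y,m}\}_m$ is an orthonormal basis of real matrices for the range of $P_y$, this says
$$M^*M=\sum_ya_y^3\sum_mE_{y,m}\otimes E_{y,m}.$$
By Schur's lemma, $\sum_mE_{y,m}E_{y,m}^*=\sum_mE_{y,m}^*E_{y,m}=\frac{2y+1}NI$. From (4.1) and (4.3) we obtain
$$\|M\|^2\le S_3/N\le cN^{-1/2}.\tag{4.6}$$

## 5 The first orders of the expansion

### 5.1 Graphs as products of operators

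Partition the vertices into an ordered sequence of groups $X_0,\dots,X_m$. Regard $\xi_{X_i}$ as an operator $M_i$, whose inputs are the edges to earlier groups and whose outputs are the edges to later groups. The sum in (1.2) is the composition of the $M_i$, each tensored with an identity. Hence
$$NA(G)\le\prod_i\|M_i\|.\tag{5.1}$$
A single vertex with at least one input and at least one output is an isometry or the adjoint of one, by (1.1), so it has norm 1. A vertex with no input or no output has norm $\sqrt N$.

We use the following theorem of Lempel, Even and Cederbaum [16]. If $xx'$ is an edge of a 2-connected graph, then the vertices can be ordered, with $x$ first and $x'$ last, so that every other vertex has an earlier and a later neighbor.

Let $G$ be prime, and let $X$, $X'$ be disjoint nonempty vertex sets such that $G-X$ and $G-X'$ are connected. Identify $X$ to a vertex $x$ and $X'$ to a vertex $x'$, and add an edge $xx'$. Deleting $x$, $x'$ or another vertex $u$ leaves a graph spanned by a quotient of $G-X$, $G-X'$ or $G-u$. All of these are connected, because a bridgeless cubic graph has no cut vertex. The theorem therefore orders the vertices outside $X\cup X'$, if there are any, so that each has norm 1. Thus
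$$NA(G)\le\|\xi_X\|\,\|\xi_{X'}\|.\tag{5.2}$$
Taking single vertices for $X$ and $X'$ gives $A(G)\le1$.

### 5.2 Choice of two cycles

Let $G$ be prime with $v\ge8$ vertices. We first check that it has two disjoint cycles. Let $Z$ be a shortest cycle, of length $g$. Exactly $g$ edges leave $Z$. If $G-Z$ were a forest, at least $v-g+2$ edges would leave it, so that $v\le2g-2$ and $g\ge5$. But for $g\ge5$ the $g$ outside neighbors of $Z$ are distinct, since a common neighbor would close a cycle of length at most $2+g/2<g$. This gives $v\ge2g$, a contradiction.

Now let $R$ be a nonempty connected vertex set such that $G-R$ contains a cycle. Among the induced cycles $Z$ disjoint from $R$, choose one for which the component $D$ of $G-Z$ containing $R$ is largest. We claim that $G-Z$ is connected.

Suppose that $D'$ is another component. Each vertex of $Z$ has exactly one edge leaving $Z$. Hence $D'$ is attached to two distinct vertices $z_1,z_2$ of $Z$, and $D$ is attached to a third vertex $z$. The arc of $Z$ from $z_1$ to $z_2$ that avoids $z$, together with a path through $D'$, is a cycle. A shortest cycle on a subset of its vertices is induced and misses the connected set $D\cup\{z\}$. This contradicts the choice of $Z$.

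Apply the claim with $R$ equal to one of two disjoint cycles, obtaining $Z_1$. Apply it again with $R=Z_1$, obtaining $Z_2$. These are disjoint induced cycles with connected complements, and their lengths are at least four. By (5.2) and (4.5),
$$A(G)\le S_4/N.\tag{5.3}$$

### 5.3 The bounds (I) and (II)

The cube is the closed ladder with four rungs. The graph $K_4$ is a square with its two diagonals, and $K_{3,3}$ is a hexagon with its three long diagonals. Since $T(C_\nu)=a_jC_\nu$, and the exchange of factors is $\sum(-1)^yP_y$, we have
$$A(\mathrm{cube})=\frac{\operatorname{tr}T^4}N=\frac{S_4}N,\qquad A(K_4)=\frac1N\Big|\sum\operatorname{tr}(C_\mu C_\nu C_\mu C_\nu)\Big|=|a_j|,$$
$$A(K_{3,3})=\frac1N\Big|\sum\operatorname{tr}\big((C_\lambda C_\mu C_\nu)^2\big)\Big|=\frac1N\Big|\sum_y(-1)^y(2y+1)a_y^3\Big|.$$
Together with (4.3), (4.4) and (5.3), these identities give (I) and (II) for graphs with one prime factor. Every prime amplitude is at most $\min(1,cN^{-1/2})$, so a graph with two or more prime factors has amplitude at most $c^2/N$. This completes the proof of (I) and (II).

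## 6 Higher orders

To prove (III) we construct an ordering for (5.1) in which the operator $M$ occurs many times. The statement is trivial for $K_4$, so let $G$ be prime and free of triangles.

### 6.1 Removal of vertices

We remove groups of vertices one after another. Let $R$ be the subgraph induced on the vertices that remain. We keep $R$ connected, and degrees and bridges refer to $R$. The removal of a single vertex of degree 1 or 2 contributes the norm 1.

Let $r(R)$ be the number of edges of $R$, minus the number of vertices, plus one. Call an edge *full* if both of its ends have degree 3, and let $f(R)$ be the number of full edges. Removing vertices never increases $f$. We begin by removing one arbitrary vertex, which contributes $\sqrt N$ and leaves
$$r=v/2-1,\qquad f=3v/2-9.\tag{6.1}$$

Before each move we remove vertices of degree 1, one at a time, until there are none. This does not change $r$. If $r\le1$, then $R$ is a single vertex or a cycle. We finish by removing its vertices in order, and only the last one contributes a norm different from 1, namely $\sqrt N$.

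If $r\ge2$, then $R$ is a union of *threads*. These are paths, possibly closed, whose ends have degree 3 and whose inner vertices have degree 2. We claim that *there is either a closed thread, or a thread that has an inner vertex and whose two ends lie on no bridge.*

If $R$ has no bridge, take the thread through any vertex of degree 2. Such a vertex exists because $G$ is connected.

Otherwise let $B$ be a leaf in the tree of 2-edge-connected components of $R$, and let $u\in B$ be the end of the unique bridge leaving $B$. There are no vertices of degree 1, so two edges of $B$ meet at $u$. If they belong to one thread, it is closed. If they belong to two threads, let $B'$ be $B$ without $u$ and without the inner vertices of these two threads. The set $B'$ is nonempty and is joined to the rest of $R$ by exactly two edges. Since $G$ is 3-edge-connected, some vertex of $B'$ is adjacent to a removed vertex, and so has degree 2. Its thread lies in $B'$, which meets no bridge. This proves the claim.

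Given such a thread, we make the first of the following moves that applies.

1. *The thread has at least three inner vertices.* This includes every closed thread, because $G$ has no triangle. Remove three consecutive inner vertices as one group. Each has an input, and the first and last each have an output, so the operator is $\pm M^*$. The edges of the thread are not bridges, so $R$ stays connected and $r$ drops by 1.

2. *An end $x$ of the thread has two neighbors $u_1,u_2$ of degree 2.* Remove $u_1,x,u_2$ as one group. The vertices $u_1,u_2$ are not adjacent, so each has one input and one output, and the operator is $\pm M$. Since $x$ lies on no bridge, $R-x$ is connected, and $u_1,u_2$ have degree 1 in it. Thus $R$ stays connected and $r$ drops by 2.

3. *Otherwise* the thread has one or two inner vertices, and all other edges at its ends $x,x'$ are full. Remove the inner vertices one at a time. Then $R$ stays connected, $r$ drops by 1, and $x,x'$ acquire degree 2. If $x,x'$ are not adjacent, $f$ drops by at least 4. If they are adjacent, $f$ drops by at least 3. In the latter case the thread and the edge $xx'$ form a quadrilateral of $G$, which the move destroys.

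### 6.2 The bound (III)

Let $z$ be the number of moves of types 1 and 2. Let $n_4$ and $n_3$ be the numbers of moves of type 3 with non-adjacent and adjacent ends, respectively. From (6.1),
$$2z+n_3+n_4\ge v/2-2,\qquad 4n_4+3n_3\le3v/2-9,\qquad n_3\le q.$$
Multiplying the first inequality by 4 and using the other two gives $8z\ge v/2+1-q$. By (5.1) and (4.6),
$$A(G)\le\|M\|^z\le(c/N)^{z/4},$$
and (III) follows.

### 6.3 Ladder patterns

Let $G$ be prime with $v\ge10$. It contains no $K_{2,3}$, because five vertices spanning six edges are cut off by at most three edges. Consequently, three quadrilaterals through one vertex would use three different pairs of edges there and would have three different opposite corners. They would then give seven vertices spanning nine edges, which is impossible for the same reason. So each vertex lies on at most two quadrilaterals.

Let $s$ be the number of vertices lying on fewer than two. Then $4q\le2v-s$, and (III) gives
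$$A(G)\le(c/N)^{s/128}\qquad(N\ge c).\tag{6.2}$$

At any other vertex the two quadrilaterals share exactly one edge, which is the middle rung of a ladder with three rungs. The middle rungs at two adjacent such vertices are equal or consecutive. These vertices therefore form disjoint ladders. Either $G$ is a single closed ladder, twisted or not, or each ladder is attached to the $s$ exceptional vertices by four edges. In the second case there are at most $3s/4$ ladders.

It follows that, for each $w>0$, *the prime graphs whose amplitudes are not $O(N^{-w})$ are all obtained from finitely many graphs by lengthening ladders.* By (I) and (2.1), any graph whose amplitude is not $O(N^{-w})$ has fewer than $2w$ prime factors, each of this kind.

## 7 The two-point function of the fermionic model

Let $j$ be odd, and let $\psi_1,\dots,\psi_N$ be fermionic annihilation operators. Up to normalization, the model of [4] is
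$$Q=\tfrac16\sum C_{\lambda\mu\nu}\psi_\lambda\psi_\mu\psi_\nu,\qquad H=QQ^*+Q^*Q=H_0-\tfrac12\sum\psi_\nu^*\psi_\nu+\tfrac N6.$$
Here $H_0=\sum_\nu B_\nu^*B_\nu$ and $B_\nu=\frac12\sum C_{\lambda\mu\nu}\psi_\lambda\psi_\mu$. With $\langle\cdot\rangle$ the normalized trace, put
$$\Gamma_N(\tau)=\frac2N\sum_\nu\big\langle\psi_\nu^*\,e^{i\tau H}\psi_\nu e^{-i\tau H}\big\rangle.$$
The number operator commutes with $H_0$ and contributes only a fixed phase $e^{i\tau/2}$. The remaining factor is the Fourier transform of a probability measure with moments
$$m_n(N)=\frac2N\sum_\nu\big\langle\psi_\nu^*\,\mathrm{ad}_{H_0}^n(\psi_\nu)\big\rangle.$$

Expand the commutators and apply Wick's theorem, with $\langle\psi_\mu^*\psi_\nu\rangle=\langle\psi_\nu\psi_\mu^*\rangle=\frac12\delta_{\mu\nu}$. Each copy of $H_0$ is an edge with its two vertices, and the two external operators form a marked edge.

Suppose that a pairing has a component missing the marked edge, and consider the innermost copy of $H_0$ in that component. This copy is even, and it is paired with none of the operators on which its commutator acts. Its left and right placements therefore cancel. Only connected cubic graphs with $2n$ vertices remain. Each such pairing contributes $\pm4^{-n}A(G)$ in each of the $2^n$ orderings.

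By (I), the non-melonic terms tend to zero. The melonic terms do not depend on the odd integer $j$, since their values follow from (1.1) and antisymmetry. So $m_n(N)$ tends to the melonic sum $m_n$.

Melonic graphs with a marked edge are encoded by ternary trees (compare [6]), so there are at most $c^n$ of them with $2n$ vertices. Each arises from at most $c^nn!$ pairings, where $n!$ counts the labelings of the copies of $H_0$. After enlarging $c$, this gives $|m_n|\le c^nn!$.

A moment sequence of this growth determines its measure, and convergence of moments then implies weak convergence [5, Section 30]. We conclude that *$\Gamma_N$ converges, locally uniformly on $\mathbb R$, to the real analytic function whose Taylor series at zero is the sum of the melonic diagrams.*

## 8 Conclusions and discussion

We have proved melonic dominance for the Amit–Roginsky coupling, with the optimal exponent and a constant that is uniform over all graphs. The tetrahedron is the only prime graph of order $N^{-1/2}$. For every $j$, the cube has the largest amplitude among prime graphs with at least eight vertices. At each higher order there are finitely many ladder patterns. The only analytic input to the upper bounds is the difference equation (4.2).

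Several questions remain. We have not proved that the exponent $2/3$ for $K_{3,3}$ is attained for even $j$; for odd $j$ that amplitude vanishes. We do not expect the constant $1/32$ in (III) to be optimal. Subgraphs with more free edges lead to the multivariable Racah polynomials of [15], and estimates for these may improve it. Finally, outside Section 7 our results concern individual diagrams. They do not determine the free energy at finite temperature.

## A Estimates from the recurrence relation

Since $a_0=1$ and $|a_y|\le1$, it is enough to prove (4.3) and (4.4) for large $N$. All implied constants are absolute. Put
$$t=y+\tfrac12,\qquad t_0=\tfrac{\sqrt3}2N,\qquad d=t_0-t,\qquad\ell=\tfrac1{10}N^{1/3}.$$
Let $y_1$ be the largest $y$ with $d\ge\ell$, and let $y_2$ be the smallest $y$ with $d\le0$. Then $\ell\le y_2-y_1\le2\ell$.

### A.1 The oscillatory range

Define $\theta(t)$, increasing from $\pi/3$ to $\pi$ on $[0,t_0]$, by
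$$\cos\theta=\frac{N^2/2-t^2}{N^2-t^2},\qquad\sin\theta=\frac{N\sqrt{t_0^2-t^2}}{N^2-t^2}\asymp\sqrt{d/N}.$$
Then $\theta'=Nt(N^2-t^2)^{-1}(t_0^2-t^2)^{-1/2}$. The first derivatives of $\theta$ and $\log\sin\theta$ are $O(d^{-1})$, and their second derivatives are $O(d^{-2})$.

Let $w_y=N^{-1}\sqrt{p(t)}\,a_y$. For $1\le y\le y_1+1$ we have
$$p(y)\Big/\sqrt{p(y-\tfrac12)p(y+\tfrac12)}=1+O(y^{-2}),$$
and this ratio is at least 1. So for $1\le y\le y_1$ equation (4.2) becomes
$$w_{y+1}+w_{y-1}-2\cos\theta\,w_y=O(y^{-2})\big(|w_y|+|w_{y-1}|\big).\tag{A.1}$$

Put $\Theta(t)=\int_0^t\theta$ and $\varphi_y=(\sin\theta(t))^{-1/2}e^{i\Theta(t)}$. Taylor's formula gives
$$\varphi_{y\pm1}=\varphi_ye^{\pm i\theta}\Big(1+\tfrac i2\theta'\mp\tfrac12\theta'\cot\theta+O(d^{-2})\Big).$$
The terms in $\theta'$ cancel in each of the following expressions:
$$\varphi_{y+1}+\varphi_{y-1}-2\cos\theta\,\varphi_y=O(d^{-2})|\varphi_y|,\qquad\kappa_y:=\operatorname{Im}(\varphi_{y-1}\bar\varphi_y)=-1+O(N^{1/2}d^{-5/2}).\tag{A.2}$$
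The last error is $O(N^{-1/3})$, and its sum over $y\le y_1$ is bounded.

Let $\Omega_y=w_y\varphi_{y-1}-w_{y-1}\varphi_y$. Since $w$ is real,
$$\kappa_yw_y=\operatorname{Im}(\Omega_y\bar\varphi_y),\qquad\kappa_yw_{y-1}=\operatorname{Im}(\Omega_y\bar\varphi_{y-1}).$$
Thus $|w_y|+|w_{y-1}|=O(|\Omega_y||\varphi_y|)$. By (A.1) and (A.2),
$$\Omega_{y+1}-\Omega_y=\varphi_y(w_{y+1}+w_{y-1})-w_y(\varphi_{y+1}+\varphi_{y-1})=O(\eta_y)|\Omega_y|,\tag{A.3}$$
where $\eta_y=(y^{-2}+d^{-2})\sqrt{N/d}$.

Now $\sum_{y=1}^{y_1}\eta_y=O(1+N^{1/2}\ell^{-3/2})=O(1)$, and $\Omega_1=O(1)$. Hence the sequence $\Lambda_y=\Omega_y/\kappa_y$ has supremum and total variation $O(1)$. We obtain
$$a_y=N^{1/2}t^{-1/2}(t_0^2-t^2)^{-1/4}\operatorname{Im}\big(\Lambda_ye^{-i\Theta(t)}\big),\qquad1\le y\le y_1,\tag{A.4}$$
and in particular
$$(2y+1)a_y^2=O\big(\sqrt{N/d}\,\big),\qquad0\le y\le y_1.\tag{A.5}$$

### A.2 The turning point and beyond

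Put $b_y=\pm(-1)^ya_y$, with the overall sign chosen so that $b_{N-1}\ge0$. Let $F_y=p(y)(b_{y-1}-b_y)$ and $F_N=0$. Then (4.2) reads
$$F_y=F_{y+1}+\rho_yb_y,\qquad\rho_y=4t\big(t^2-t_0^2+\tfrac12\big).$$
For $y\ge y_2$ we have $\rho_y\ge N^2(y-y_2)$. Downward induction from $y=N-1$ shows that $F_y\ge0$ and $0\le b_y\le b_{y_2}$ in this range. It also gives
$$F_{y_2}\ge N^2\sum_{y\ge y_2}(y-y_2)b_y.\tag{A.6}$$

Let $b_*=\max_{y\ge y_1}|b_y|$. For $y_1<y<y_2$ we have $|\rho_y|\le9N^2\ell$. For $y_1<y\le y_2$ we therefore have $F_y\ge F_{y_2}-18N^2\ell^2b_*$, and also $N^3/5\le p(y)\le N^3$. Divide by $p(y)$ and sum over at most $2\ell$ steps. Since $180\ell^3/N<\frac12$,
$$b_y\ge b_{y'}+(y'-y)N^{-3}F_{y_2}-\tfrac12b_*,\qquad y_1\le y\le y'\le y_2.\tag{A.7}$$

Taking $y'=y_2$ gives $b_y\ge-b_*/2$. So $b_*=b_{y'}$ for some $y'\in[y_1,y_2]$, and (A.7) yields $b_{y_1}\ge b_*/2$. By (A.5), $b_*=O(N^{-1/3})$.

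Taking $(y,y')=(y_1,y_2)$ gives $F_{y_2}\le\frac32N^3b_*/\ell$. By (A.6), the sum of the $b_y$ with $y\ge y_2+\ell$ is then $O(Nb_*/\ell^2)=O(1)$. The other terms with $y\ge y_1$ contribute $O(\ell b_*)=O(1)$ in absolute value. Thus $\sum_{y\ge y_1}|a_y|=O(1)$, and
$$\sum_{y\ge y_1}(2y+1)|a_y|^k=O\big(N^{(4-k)/3}\big),\qquad k=3,4.\tag{A.8}$$

### A.3 The power sums

At $y=j$ we have $d\asymp N$, so (A.5) gives $a_j=O(N^{-1/2})$. Splitting the sum at $N/2$ and using (A.5) and (A.8), we find for $k=3,4$ that
$$S_k=O\Big(\sum_{y\le N/2}(2y+1)^{1-k/2}+N^{1-k/4}\sum_{N/2<y\le y_1}d^{-k/4}+N^{(4-k)/3}\Big).$$
This is $O(N^{1/2})$ for $k=3$ and $O(\log N)$ for $k=4$.

For the lower bound, fix $y_*$ so large that the right side of (A.3) is at most $\frac12|\Omega_y|$ in modulus for $y_*\le y\le N/2$. As $N\to\infty$ with $y$ fixed, (4.2) becomes the Legendre recurrence at the point $\frac12$. Consecutive Legendre polynomials have no common zero, so $|\Omega_{y_*}|$ is bounded below for large $N$.

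By (A.3) and the summability of $\eta_y$, the quantity $|\Omega_y|$ stays bounded below on $[y_*,N/2]$. Hence so does $|w_y|+|w_{y-1}|$. On this range $(2y+1)a_y^4\asymp w_y^4/y$, so $S_4\ge c^{-1}\log N$. This proves (4.3).

## B The alternating sum for the $9j$ symbol

By (A.5) and (A.8), the ranges $y\le N^{2/3}$ and $y\ge y_1$ contribute $O(N^{1/3})$ to (4.4). In the remaining range insert (A.4) and expand the cube. The result is a fixed linear combination of the sums
$$\sum_yN^{3/2}t^{-1/2}(t_0^2-t^2)^{-3/4}\,\Lambda_y^{(k)}e^{-i(\pi y+k\Theta(t))},\qquad k=1,3,$$
and their conjugates. Here $\Lambda^{(1)}=\Lambda^2\bar\Lambda$ and $\Lambda^{(3)}=\Lambda^3$ have supremum and total variation $O(1)$.

The Kusmin–Landau inequality [12, Theorem 2.1] states that if $g'$ is continuous and monotone on an interval, and stays at distance at least $\sigma$ from $2\pi\mathbb Z$, then $\sum e^{ig(y)}=O(\sigma^{-1})$ over the integers of that interval.

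In our case $g'=\pi+k\theta$ is increasing. Its distance from $2\pi\mathbb Z$ is at least $\min(\theta-\pi/3,\pi-\theta)$, and
$$\theta-\frac\pi3\ge\frac12-\cos\theta\ge\frac{t^2}{2N^2},\qquad\pi-\theta\ge\sin\theta\asymp\sqrt{d/N}.$$

We now sum by parts on dyadic blocks. On a block with $t\asymp Y$ and $t\le N/2$, the coefficient of the exponential has size and variation $O(Y^{-1/2})$, so the block contributes $O(N^2Y^{-5/2})$. On a block with $d\asymp D$ and $t>N/2$, the coefficient has size and variation $O(N^{1/4}D^{-3/4})$, so the block contributes $O(N^{3/4}D^{-5/4})$.

The sums over dyadic $Y\ge N^{2/3}$ and $D\ge\ell$ are both $O(N^{1/3})$. This proves (4.4).
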